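\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theoreme}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Instability of the Benjamin-Ono flow]
{The exact defect of uniform continuity of the Benjamin-Ono flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading order effect of an arbitrary small perturbation on an
arbitrary solution of the Benjamin-Ono equation in $H^s(\R)$, in the whole
well-posedness range $s>-1/2$. It follows that on every ball the defect of
uniform continuity of the flow map equals the diameter of the ball. We also
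characterize the bounded sets at which the flow map is uniformly continuous.
\end{abstract}
\maketitle

\section{Introduction}
We consider real solutions of the Benjamin-Ono equation on the line,
\begin{equation}\label{BO}
u_t+Hu_{xx}+uu_x=0,
\end{equation}
where the Hilbert transform $H$ has symbol $-i\,{\rm sgn}\,\xi$. The equation
describes long internal waves in a deep fluid \cite{B}. Global well-posedness
was proved in $H^1(\R)$ by Tao \cite{Tao}, in $L^2(\R)$ by Ionescu and Kenig
\cite{IK} (see also \cite{MP,IT}), and in $H^s(\R)$, $s>-1/2$, by Killip,
Laurens and Vi\c{s}an \cite{KLV}. We write $S_t$ for the flow map.

Molinet, Saut and Tzvetkov \cite{MST} showed that $S_t$ is not $C^2$. Koch and
Tzvetkov \cite{KT} proved that for $s>0$ it is not uniformly continuous on
bounded sets: they constructed two bounded sequences of solutions whose $H^s$
distance tends to zero at time $0$ and is asymptotically at least $c\sin t$ at
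time $t\in[0,1]$. For $s<-1/2$, uniform continuity fails along fast solitons
\cite{BL}. On the torus, G\'erard, Kappeler and Topalov \cite{GKT2} proved by
means of Birkhoff coordinates that the flow is nowhere locally uniformly
continuous for $-1/2<s<0$. We know of no such result on the line in this range.
Our first theorem covers every $s>-1/2$ and every ball, with the optimal
constant.

\begin{theoreme}\label{th1}
Let $s>-1/2$ and let $\mathcal B\subset H^s(\R)$ be an open ball of radius
$r>0$, with any center. For every $\omega\neq0$ there are sequences $(u_n)$,
$(\widetilde u_n)$ of smooth solutions of \eqref{BO}, bounded in
$L^\infty(\R;H^s)$ and with initial data in $\mathcal B$, such that
$u_n(0)-\widetilde u_n(0)\to0$ in every $H^k(\R)$ and
$$
\lim_{n\to\infty}\|u_n(t)-\widetilde u_n(t)\|_{H^s}=2r\,|\sin\omega t|,
\qquad t\in\R .
$$
The amplitude $2r$ is the largest possible: for every $t\ne0$,
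\begin{equation}\label{diam}
\lim_{\delta\to0}\ \sup\big\{\|S_tf-S_t\widetilde f\|_{H^s}:\
f,\widetilde f\in\mathcal B,\ \|f-\widetilde f\|_{H^s}\le\delta\big\}=2r .
\end{equation}
\end{theoreme}

The mechanism discovered in \cite{KT} is that a small long wave changes the
phase of a particular high frequency wave train. Our main result says that this
phase shift is the only instability of \eqref{BO}, and computes it for all
solutions and all perturbations. Let $D=-i\partial_x$, let $\Pi$ be the
projection on positive frequencies, and let $\gamma(y)=\pi^{-1/4}e^{-y^2/2}$. The
distribution of the $H^s$ norm of $f$ in phase space is described by the measure
$$
d\mu_f=\la\xi\ra^{2s}|Wf(x,\xi)|^2\,dx\,d\xi,\qquad
Wf(x,\xi)=\frac1{\sqrt{2\pi}}\int e^{-iy\xi}\gamma(y-x)f(y)\,dy .
$$
For $s>-1/2$ the primitives of $g\in H^s$ are continuous, so the integral of $g$
over a bounded interval is well defined.

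\begin{theoreme}\label{th2}
Let $s>-1/2$ and $M\geq1$. There are $\theta=\theta(s)>0$ and $C=C(s,M)$ with
the following property. If $\|f\|_{H^s}\le M$, $\|g\|_{H^s}\le1$, $|t|\le M$,
and $G$ is a real primitive of $g/2$, then
\begin{equation}\label{main1}
\big\|\Pi S_t(f+g)-e^{-iG}e^{-itD^2}e^{iG}e^{itD^2}\,\Pi S_tf\big\|_{H^s}
\le C\|g\|_{H^s}^\theta
\end{equation}
and
\begin{equation}\label{main2}
\Big|\,\|S_t(f+g)-S_tf\|_{H^s}^2
-4\iint\sin^2\Big(\frac14\int_x^{x+2t|\xi|}g\Big)\,d\mu_f(x,\xi)\Big|
\le C\|g\|_{H^s}^\theta .
\end{equation}
\end{theoreme}

The operator in \eqref{main1} is linear and independent of $f$, and the integral
in \eqref{main2} involves only the initial data. We have not tried to optimize
$\theta$.

Formula \eqref{main2} allows us to decide exactly which families of solutions
are unstable. For a nonempty bounded set $\K\subset H^s$ put
$$
d_t(\K)=\lim_{\delta\to0}\ \sup\big\{\|S_t(f+g)-S_tf\|_{H^s}:\
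f\in\K,\ \|g\|_{H^s}\le\delta\big\}.
$$
We say that $S_t$ is uniformly continuous at $\K$ if $d_t(\K)=0$. A \emph{tile}
of size $N\in\{1,2,4,\dots\}$ is a set
$$
Q=J_Q\times\{N\le|\xi|<2N\},\qquad J_Q=[jN,(j+1)N),\quad j\in\mathbb Z .
$$
We denote its size by $N_Q$ and define
$$
m(\K)^2=\lim_{\eta\to0}\ \sup\Big\{\sum_{Q\in\E}\mu_f(Q):\ f\in\K,\
\E\text{ a set of tiles},\ \sum_{Q\in\E}\frac1{N_Q}\le\eta\Big\}.
$$

\begin{theoreme}\label{th3}
Let $s>-1/2$ and $t\ne0$. For every nonempty bounded $\K\subset H^s(\R)$,
$$
\sqrt2\,m(\K)\le d_t(\K)\le2\,m(\K),
$$
and both constants are optimal. In particular, $S_t$ is uniformly continuous at
$\K$ if and only if $m(\K)=0$.
\end{theoreme}

For example, wave trains of frequency $\lambda$ and length $\ell$ are unstable
exactly when $\ell\ll\lambda^2$ (Remark \ref{r1}). Thus the upper restriction on
the length of the trains in \cite{KT} is necessary. We also check in Section 7
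that for $s\le-1/2$ and $t\neq0$ the map $S_t$ is discontinuous at every smooth
datum. Hence the range of $s$ in Theorem \ref{th2} is optimal, and \emph{for no
real $s$ is $S_t$ uniformly continuous on the smooth elements of any ball of
$H^s(\R)$}.

In contrast with \cite{KT}, we rely on complete integrability. We use the Lax
pair of \cite{KLV} and the commutator identities behind G\'erard's explicit
formula \cite{G}. They give $\Pi S_tf=\Omega_t(f)\Pi f$ with a unitary operator
$\Omega_t(f)$. We prove a dispersive estimate for this operator, uniform on
bounded sets of $H^s$, and deduce from it how $\Omega_t(f)$ depends on $f$ in
operator norm. The factor $e^{iG}$ is Tao's gauge \cite{Tao}. The gauge also
governs the high frequency approximation of periodic solutions in \cite{GKT3},
and the resolvent estimates and long time asymptotics for $L^2$ data in
\cite{FR}.

Section 2 contains preliminaries and Section 3 the dispersive estimate. In
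Section 4 we compare the operators $\Omega_t$ for two nearby data. Theorem
\ref{th2} is proved in Section 5, and Theorems \ref{th1} and \ref{th3} in
Section 6. Section 7 deals with $s\le-1/2$.
\\

{\bf Notation.}
We set $\hat h(\xi)=\int e^{-ix\xi}h\,dx$, $\la h,k\ra=\int h\bar k$,
$\la\xi\ra=(1+\xi^2)^{1/2}$, $\|h\|_{H^\rho}=\|\la D\ra^\rho h\|_2$, and
$V=e^{-itD^2}$. Further, $\Pi_-=1-\Pi$, $h_+=\Pi h$, $h_-=\Pi_-h$,
$H^\rho_+=\Pi H^\rho$, and $T_bh=\Pi(bh)$ for $h\in L^2_+$. Elements of $L^2_+$
are identified with their holomorphic extensions to the upper half plane. A norm
without subscript is an $L^2$ operator norm. We fix an even
$\chi\in C_0^\infty(-1,1)$, $0\le\chi\le1$, equal to one on $[-1/2,1/2]$.

In Sections 2--6 we fix $s>-1/2$ and $M\geq 1$ and put
$$
\eps=\min(s+1/2,\,1/4),\qquad s_0=\eps-1/2\le s .
$$
There $|t|\le M$, all initial data have $H^s$ norm $O(M)$, and implicit
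constants may depend on $s$ and $M$.

\section{Preliminaries}
We use the following result (\cite[Theorems 1.1 and 1.2]{KLV}; the a priori
bound is due to Talbut \cite{Tal}).

\begin{lemma}\label{wp}
For $s>-1/2$, the global flow of \eqref{BO} on $H^\infty(\R)$ extends to a
continuous map $\R\times H^s\to H^s$. If $-1/2<s<0$, then
$\sup_{t\in\R}\|S_tf\|_{H^s}$ is bounded on bounded subsets of $H^s$.
\end{lemma}

For real $u\in H^\infty$, the Lax pair on $L^2_+$ is
$$
L_u=D+\tfrac12T_u,\qquad B_u=-iD^2-iDT_{u_-}-iT_{u_+}D .
$$
The operator $L_u$ is self-adjoint with domain $H^1_+$. Let $\D$ be the space of
$h\in L^2_+$ with $\la\xi\ra^k\hat h\in H^1(0,\infty)$ for all $k$. For $h\in\D$
and $\sigma\ge0$ define $Xh$, $Z_\sigma h\in L^2_+$ and $I_+h\in\mathbb C$ by
$$
\widehat{Xh}(\xi)=i\hat h'(\xi),\quad
\widehat{Z_\sigma h}(\xi)=\hat h(\xi+\sigma)\quad(\xi>0),\qquad
I_+h=\hat h(0+).
$$
Integration by parts in $\xi$ gives, for $h,k\in\D$,
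\begin{equation}\label{X}
Xh=xh+\frac{I_+h}{2\pi i},\qquad
\la Xh,k\ra-\la h,Xk\ra=\frac{I_+h\,\overline{I_+k}}{2\pi i},
\end{equation}
as well as $[X,D]=i$ and $[X,T_b]h=\frac i{2\pi}(I_+h)b_+$ for $b\in H^\infty$.
We thus have
\begin{equation}\label{XL}
[X,L_u]h=ih+\frac i{4\pi}(I_+h)u_+,\qquad I_+L_uh=\tfrac12\la h,u_+\ra .
\end{equation}
The next lemma restates the identities of \cite{G} for the Lax pair of
\cite{KLV}; see also \cite{BKV}. We recall the proof in our normalization.

\begin{lemma}\label{lax}
Let $f\in H^\infty$ and $u(t)=S_tf$. The solution operator $\Omega=\Omega_t(f)$
of $\partial_th=B_{u(t)}h$, from time $0$ to time $t$, is unitary on $L^2_+$ and
maps each of $H^\infty_+$ and $\D$ onto itself. Moreover $\Omega f_+=u_+(t)$,
and on $\D$
\begin{equation}\label{inter}
\Omega L_f=L_{u(t)}\Omega,\qquad\Omega^*X\Omega=X+2tL_f,\qquad I_+\Omega=I_+ .
\end{equation}
\end{lemma}
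{\bf Proof of Lemma \ref{lax}.}
The operator $B_u+iL_u^2=\frac i2T_{|D|u}+\frac i4T_u^2$ is skew-adjoint and
bounded on every $H^k_+$. Let $U(t)$ be its propagator. The Lax equation
$\partial_tL_u=[B_u+iL_u^2,L_u]$ (\cite[Theorem 2]{G}, applied to
$-\frac12u(-t)$) gives $UL_f=L_{u(t)}U$. Hence $\Omega=U(t)e^{-itL_f^2}$ is
unitary, is an isomorphism of every $H^k_+$, and satisfies the first identity.
The projection of \eqref{BO} is $\partial_tu_+=B_uu_+$, so $\Omega f_+=u_+(t)$.

An element $h$ of $H^\infty_+$ lies in $\D$ if and only if
$\|Z_\sigma h-h\|_{H^k}=O(\sigma)$ as $\sigma\to0$, for every $k$. We have
$[Z_\sigma,D]=\sigma Z_\sigma$, $[Z_\sigma,T_{u_-}]=0$ and
$[Z_\sigma,T_{u_+}]=Z_\sigma T_{u_+}{\bf 1}_{[0,\sigma]}(D)$. Therefore
$[Z_\sigma,B_u]$, and by Duhamel's formula $[Z_\sigma,\Omega^{\pm1}]$, are
$O(\sigma)$ from $H^{k+1}_+$ to $H^k_+$. This proves the invariance of $\D$. The
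last two identities follow by differentiation in $t$, since $[X,B_u]=2L_u$ and
$I_+B_u=0$. \qed

\medskip

Next we show that $\Omega$ is almost an isometry of Sobolev spaces at high
frequency. Put $\|h\|_{\rho,\kappa}=\|(|D|+\kappa)^\rho h\|_2$ for $\kappa\ge1$.
Rescaling the product law $\|uh\|_{H^s}\lesssim\|u\|_{H^s}\|h\|_{H^{s+1}}$ gives
$\|uh\|_{s,\kappa}\lesssim\kappa^{-s-1/2}\|u\|_{s,\kappa}\|h\|_{s+1,\kappa}$. By
duality and interpolation,
\begin{equation}\label{prod}
\|uh\|_{\rho,\kappa}\lesssim\kappa^{-\eps}\|u\|_{H^s}\|h\|_{\rho+1,\kappa},
\qquad-s-1\le\rho\le s .
\end{equation}

\begin{lemma}\label{sob}
Let $f\in H^\infty$. Then $\|S_tf\|_{H^s}\lesssim1$ for all $t\in\R$. There is
$\kappa_0=\kappa_0(s,M)$ such that for $\kappa\ge\kappa_0$ and
$-1/2\le\rho\le s+1$,
\begin{equation}\label{iso}
\|\Omega_t(f)h\|_{\rho,\kappa}=(1+O(\kappa^{-\eps}))\,\|h\|_{\rho,\kappa}.
\end{equation}
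In particular, $\Omega_t(f)^{\pm1}$ are uniformly bounded on these spaces
$H^\rho_+$.
\end{lemma}
{\bf Proof of Lemma \ref{sob}.}
Suppose that $\|u\|_{H^s}\lesssim1$. By \eqref{prod} with $\rho=-1/2$, the
quadratic forms of $L_u+\kappa$ and $D+\kappa$ agree up to a factor
$1+O(\kappa^{-\eps})$. By operator monotonicity of powers,
$$
\|(L_u+\kappa)^\rho h\|_2=(1+O(\kappa^{-\eps}))\,\|h\|_{\rho,\kappa}
$$
for $|\rho|\le1/2$ and large $\kappa$. If this holds for some $\rho\in[-1/2,s]$,
we apply it to $(L_u+\kappa)h$ and use \eqref{prod} to get it for $\rho+1$. It
thus holds on $[-1/2,s+1]$. Since $\Omega$ is unitary and intertwines $L_f$ with
$L_{u(t)}$, \eqref{iso} follows once $u(t)$ is known to be bounded in $H^s$. For
$s<0$ this is Lemma \ref{wp}. In general, since $u_+(t)=\Omega f_+$, the lemma
for an exponent $s'\le s$ bounds $u(t)$ in $H^{\min(s,s'+1)}$, and we reach $s$
in finitely many steps. \qed

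\medskip

We end this section with the properties of $W$ that we need. It is an isometry
from $L^2(\R)$ into $L^2(\R^2)$, and
\begin{equation}\label{marg}
\int|Wh(x,\xi)|^2dx=\frac1{2\pi}\int|\hat h(\eta)|^2\gamma(\xi-\eta)^2d\eta .
\end{equation}
Hence $\|\la\xi\ra^\rho Wh\|_2\sim\|h\|_{H^\rho}$ for each $\rho$. Since
$|\la\xi\ra^{2s}-\la\eta\ra^{2s}|\lesssim
\la\xi\ra^{-1}\la\eta\ra^{2s}\la\xi-\eta\ra^C$, we also have
\begin{equation}\label{mass}
\begin{split}
\big|\mu_h(\R^2)-\|h\|_{H^s}^2\big|&\lesssim\|h\|_{H^{s-1/2}}^2,\\
\mu_h(\{|\xi|\ge\Lambda\})&\le(1+C/\Lambda)\|h\|_{H^s}^2 .
\end{split}
\end{equation}

\begin{lemma}\label{egorov}
If $\Gamma$ is real and Lipschitz, then
$$
\big\|WV^*e^{-i\Gamma}Ve^{i\Gamma}-e^{-i(\Gamma(x+2t\xi)-\Gamma(x))}W\big\|
\lesssim\|\Gamma'\|_\infty .
$$
\end{lemma}
{\bf Proof of Lemma \ref{egorov}.}
Define $W_\varphi$ as $W$, with $\gamma$ replaced by $\bar\varphi$. By
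Plancherel's theorem in $\xi$,
$$
\|W_\varphi e^{\pm i\Gamma}-e^{\pm i\Gamma(x)}W_\varphi\|
\le\|\Gamma'\|_\infty\|y\varphi\|_2 .
$$
We use this with $\varphi=V\gamma$ and with $\varphi=\gamma$, together with the
Galilean identity $WV^*h(x,\xi)=e^{it\xi^2}W_{V\gamma}h(x+2t\xi,\xi)$. \qed

\section{A dispersive estimate for the Lax propagator}
We start from a resolvent bound, increasing $\kappa_0$ if necessary.

\begin{lemma}\label{res}
Let $u\in H^\infty$ be real, $\|u\|_{H^s}\lesssim1$, and let
$\kappa=|\im\zeta|\ge\kappa_0$. Then
$$
\|(L_u-\zeta)^{-1}\|_{L^2_+\to L^\infty}\lesssim\kappa^{-1/2},\qquad
\|(L_u-\zeta)^{-1}u_+\|_\infty\lesssim(|\zeta|/\kappa)^{1/2}.
$$
\end{lemma}
{\bf Proof of Lemma \ref{res}.}
Put $|h|_\rho=\|(\kappa+|D-\re\zeta|)^\rho h\|_2$. Multiplication by $u$
commutes with modulations, so \eqref{prod} gives
$|T_uv|_{s_0}\lesssim\kappa^{-\eps}|v|_{s_0+1}$. On the other hand
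$|(D-\zeta)v|_{s_0}\sim|v|_{s_0+1}$. By the Cauchy-Schwarz inequality in $\xi$,
$$
\|v\|_\infty\lesssim\kappa^{-\eps}|v|_{s_0+1}
\lesssim\kappa^{-\eps}|(L_u-\zeta)v|_{s_0},\qquad v\in H^1_+ .
$$
The first bound follows from $|h|_{s_0}\le\kappa^{s_0}\|h\|_2$. For the second
we note that $\la\xi\ra\le(1+|\zeta|/\kappa)(\kappa+|\xi-\re\zeta|)$, whence
$|u_+|_{s_0}\lesssim(|\zeta|/\kappa)^{1/2}$. \qed

\medskip

For $\im p<0$ define $e_p\in\D$ by $\hat e_p(\xi)=e^{-ip\xi}$, $\xi>0$. Then
$$
Xe_p=pe_p,\qquad I_+e_p=1,\qquad\la h,e_p\ra=h(\bar p)\quad(h\in L^2_+).
$$
The following lemma is therefore a bound on the kernel of $\Omega$.

\begin{lemma}\label{disp}
If $f$ is a Schwartz function, $t\ne0$ and $-|t|\le\im p<0$, then
$\|\Omega_t(f)e_p\|_\infty\lesssim|t|^{-1/2}$.
\end{lemma}
{\bf Proof of Lemma \ref{disp}.}
Let $u=S_tf$ and $\psi=\Omega e_p$. By \eqref{inter}, $(X-2tL_u-p)\psi=0$. Fix
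$y\in\R$ and set
$$
\kappa=\kappa_0+1+|t|^{-1/2},\qquad\zeta_\pm=\frac{y-p}{2t}\pm i\kappa,
\qquad R_\pm=(L_u-\zeta_\pm)^{-1}.
$$
Note that $|\im\zeta_\pm|$ differs from $\kappa$ by at most $1/2$. We have
$R_\pm\psi=\Omega v_\pm$, where $v_\pm=(L_f-\zeta_\pm)^{-1}e_p\in H^\infty_+$.
In fact $v_\pm\in\D$, because
$(\xi-\zeta_\pm)\hat v_\pm=\hat e_p-\frac12\widehat{fv_\pm}$ for $\xi>0$ and
$fv_\pm$ is a Schwartz function. By Poisson's formula,
$$
|\la h,v_\pm\ra|=|((L_f-\bar\zeta_\pm)^{-1}h)(\bar p)|
\le\|(L_f-\bar\zeta_\pm)^{-1}h\|_\infty,
$$
and by \eqref{XL}, $\zeta_\pm I_+v_\pm=\frac12\la v_\pm,f_+\ra-1$. Since
$\Omega$ preserves both $I_+$ and the $L^2$ norm, Lemma \ref{res} yields
\begin{equation}\label{Rpsi}
\|R_\pm\psi\|_2\lesssim\kappa^{-1/2},\qquad
|I_+R_\pm\psi|\lesssim(\kappa|\zeta_\pm|)^{-1/2}.
\end{equation}

Applying $R_\pm$ to the equation for $\psi$ gives
$2t\psi=R_\pm(X-y)\psi\mp2it\kappa R_\pm\psi$. We write
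$R_\pm X=XR_\pm+R_\pm[X,L_u]R_\pm$ and evaluate at $x=y$. By \eqref{X} and
\eqref{XL},
$$
2t\psi(y)=iR_\pm^2\psi(y)
+\frac{I_+R_\pm\psi}{2\pi i}\Big(1-\frac12R_\pm u_+(y)\Big)
\mp2it\kappa R_\pm\psi(y).
$$
The first two terms on the right are $O(\kappa^{-1})$ by \eqref{Rpsi} and Lemma
\ref{res}. When we add the two identities, the last terms combine into
$4t\kappa^2R_+R_-\psi(y)=O(|t|\kappa)$. Hence
$|t\psi(y)|\lesssim\kappa^{-1}+|t|\kappa\lesssim|t|^{1/2}$. \qed

\medskip

From now on $t\ne0$ is fixed and we write $\Omega(f)=\Omega_t(f)$. To
$f\in H^\infty$ and $h\in\D$ we associate the function
$w(\sigma)=\Omega^*Z_\sigma\Omega h$, $\sigma\ge0$. It takes values in $\D$, and
$\|w(\sigma)\|_2$ decreases rapidly as $\sigma\to\infty$. By \eqref{inter},
\begin{equation}\label{w}
\partial_\sigma w=-i(X+2tD+tT_f)w,\qquad w(0)=h,\qquad
I_+w(\sigma)=\widehat{\Omega h}(\sigma).
\end{equation}
This is G\'erard's formula in semigroup form. Only the initial datum $f$ enters
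the equation. Lemma \ref{disp} turns into a smoothing estimate of Kato type.

\begin{lemma}\label{smooth}
If $f$ is a Schwartz function, then
$\sup_x\int_0^\infty|w(\sigma,x)|^2d\sigma\lesssim|t|^{-1}\|h\|_2^2$.
\end{lemma}
{\bf Proof of Lemma \ref{smooth}.}
The function $\sigma\mapsto w(\sigma,\bar p)=\la Z_\sigma\Omega h,\Omega e_p\ra$
is the Fourier transform of $\Omega h\cdot\overline{\Omega e_p}$, restricted to
$\sigma\geq0$. We apply Plancherel's theorem and Lemma \ref{disp}, and let $p$
tend to $x\in\R$ using Fatou's lemma. \qed

\section{The difference of two propagators}
We first differentiate $\Omega(f)$ with respect to $f$.

\begin{lemma}\label{var}
Let $f$ and $\Gamma$ be real Schwartz functions. For $\tau\in[0,1]$ let
$q_\tau=f+2\tau\Gamma'$, $\Omega^\tau=\Omega(q_\tau)$ and
$\Gamma^\tau=2\re(\Omega^\tau\Gamma_+)$. Let $\beta_\tau$ be the supremum of
$\|\Pi_-(\Gamma w)\|_{L^2_{\sigma,x}}$ over the functions $w$ associated to
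$q_\tau$ and to $h\in\D$, $\|h\|_2=1$. Then $\tau\mapsto\Omega^\tau$ is Lipschitz
in norm and weakly differentiable, and
\begin{equation}\label{deriv}
\|\partial_\tau\Omega^\tau+iT_{\Gamma^\tau}\Omega^\tau-i\Omega^\tau T_\Gamma\|
\lesssim|t|^{1/2}\|q_\tau\|_2\,\beta_\tau .
\end{equation}
Moreover,
\begin{equation}\label{high}
\|\Omega(f+2\Gamma')-\Omega(f)\|\lesssim
\|\Gamma\|_{H^{(1+\eps)/2}}+(\|f\|_2+\|\Gamma'\|_2)\|\Gamma\|_2 .
\end{equation}
\end{lemma}
{\bf Proof of Lemma \ref{var}.}
Let $w_j$ be associated to Schwartz data $a_j$ and to $h_j\in\D$, $j=1,2$. By
\eqref{w} and \eqref{X},
$$
\partial_\sigma\la w_1,w_2\ra
=-\frac1{2\pi}I_+w_1\overline{I_+w_2}-it\la(a_1-a_2)w_1,w_2\ra .
$$
Integration over $\sigma>0$ gives
\begin{equation}\label{diff}
\la(\Omega(a_1)-\Omega(a_2))h_1,\Omega(a_2)h_2\ra
=-it\int_0^\infty\la(a_1-a_2)w_1,w_2\ra\,d\sigma .
\end{equation}
By Lemma \ref{smooth}, this implies
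\begin{equation}\label{L1}
\|\Omega(a_1)-\Omega(a_2)\|\lesssim\|a_1-a_2\|_{L^1}.
\end{equation}
So $\Omega^\tau$ is Lipschitz, and the function associated to $q_\tau$ and $h_1$
is continuous in $\tau$ with values in $L^\infty_\sigma L^2_x$. As
$w_2\in L^1_\sigma L^2_x$, we can pass to the limit in the difference quotients
given by \eqref{diff}. Since $\D$ is dense, $\Omega^\tau$ is weakly
differentiable, and
\begin{equation}\label{d1}
\la\partial_\tau\Omega^\tau h_1,\Omega^\tau h_2\ra
=-2it\int_0^\infty\la\Gamma'w_1,w_2\ra\,d\sigma,
\end{equation}
where $w_1$ and $w_2$ are now both associated to $q_\tau$.

To compute this integral, we write \eqref{w} as
$$
\partial_\sigma w=-2t\partial_xw-i(x+tq_\tau)w-\frac{I_+w}{2\pi}
+it\Pi_-(q_\tau w).
$$
The real potential $x+tq_\tau$ drops out of $\partial_\sigma(w_1\bar w_2)$, and
we find
\begin{align*}
\partial_\sigma\la\Gamma w_1,w_2\ra={}&2t\la\Gamma'w_1,w_2\ra
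-\frac1{2\pi}\Big(I_+w_1\la\Gamma,w_2\ra+\la w_1,\Gamma\ra\overline{I_+w_2}\Big)\\
&+it\la\Pi_-(q_\tau w_1),\Gamma w_2\ra-it\la\Gamma w_1,\Pi_-(q_\tau w_2)\ra .
\end{align*}
We integrate over $\sigma>0$. The left side gives $-\la T_\Gamma h_1,h_2\ra$.
The function
$\la w_j,\Gamma\ra=\la Z_\sigma\Omega^\tau h_j,\Omega^\tau\Gamma_+\ra$ is the
Fourier transform of $\Omega^\tau h_j\cdot\overline{\Omega^\tau\Gamma_+}$, and
$I_+w_j$ is that of $\Omega^\tau h_j$. By Plancherel's theorem, the second term
on the right gives $-\la\Gamma^\tau\Omega^\tau h_1,\Omega^\tau h_2\ra$. By Lemma
\ref{smooth},
$\|q_\tau w_j\|_{L^2_{\sigma,x}}\lesssim|t|^{-1/2}\|q_\tau\|_2\|h_j\|_2$, so the
last two terms give $O(|t|^{1/2}\|q_\tau\|_2\beta_\tau\|h_1\|_2\|h_2\|_2)$.
Together with \eqref{d1}, this proves \eqref{deriv}.

Finally, $\beta_\tau\lesssim|t|^{-1/2}\|\Gamma\|_2$ by Lemma \ref{smooth}, and
$\|\Gamma^\tau\|_\infty+\|\Gamma\|_\infty\lesssim\|\Gamma\|_{H^{(1+\eps)/2}}$ by
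Lemma \ref{sob} and the Sobolev embedding. Integrating \eqref{deriv} in $\tau$
gives \eqref{high}. \qed

\medskip

Estimate \eqref{high} disposes of high frequency perturbations. The primitive of
a small low frequency perturbation can be large, and it produces the phase
shift.

\begin{lemma}\label{key}
Let $f,g$ be real Schwartz functions, with $\hat g=0$ near the origin and
$0<\delta=\|g\|_{H^s}\le1$. Let $\Gamma$ be the Schwartz primitive of
$\frac12\chi(D)g$, and let $Y=e^{-i\Gamma}Ve^{i\Gamma}$. Then, for the norm of
operators from $L^2_+$ to $L^2$,
$$
\|\Omega(f+g)-YV^*\Omega(f)\|+\|\Omega(f)^*\Omega(f+g)-V^*Y\|
\lesssim\delta^{\eps/4}.
$$
\end{lemma}
{\bf Proof of Lemma \ref{key}.}
In this proof we write $f_N=\chi(D/N)f$, and likewise for $g$. Thus
$2\Gamma'=g_1$, the function $\hat\Gamma$ is supported in $[-1,1]$, and
$\|\widehat{\Gamma'}\|_{L^1}+\|\Gamma'\|_{H^k}\lesssim_k\delta$ for every $k$.

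\emph{Step 1: removal of high frequencies.}
For dyadic $N\ge1$, the Schwartz primitive of $f_{2N}-f_N$ has $H^\rho$ norm
$O(N^{\rho-1/2-\eps})$, while $f_N$ and $f_{2N}$ have $L^2$ norm
$O(N^{1/2-\eps})$. Hence \eqref{high} gives
$\|\Omega(f_{2N})-\Omega(f_N)\|\lesssim N^{-\eps/2}+N^{-2\eps}$. Since $f_N\to f$
in $L^1$, we can sum by \eqref{L1} and get
$\|\Omega(f)-\Omega(f_N)\|\lesssim N^{-\eps/2}$. The same holds for $f+g$. The
Schwartz primitive of $g_N-g_1$ is $O(\delta)$ in $H^{s+1}$, so \eqref{high} also
gives $\|\Omega(f_N+g_N)-\Omega(f_N+g_1)\|\lesssim N^{1/2}\delta$. Setting
$q_\tau=f_N+\tau g_1$ and $\Omega^\tau=\Omega(q_\tau)$, we have shown that
\begin{equation}\label{s1}
\|\Omega(f)-\Omega^0\|+\|\Omega(f+g)-\Omega^1\|\lesssim N^{-\eps/2}+N\delta .
\end{equation}
We record that $\|q_\tau\|_2\lesssim N^{1/2}$ and, by Lemma \ref{sob}, that
\begin{equation}\label{Nb}
\|S_{t'}q_\tau\|_\infty\lesssim\|S_{t'}q_\tau\|_{H^{s_0+1}}\lesssim N,
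\qquad|t'|\le M .
\end{equation}

\emph{Step 2: the low frequency perturbation.}
We apply \eqref{deriv} to this family and first estimate $\beta_\tau$. Let $w$
be associated to $q_\tau$ and $h$, with $\|h\|_2=1$. By \eqref{w},
$(\partial_\sigma-\partial_\xi+2it\xi)\hat w=-it\widehat{q_\tau w}$ for $\xi>0$.
Integration along characteristics gives
$$
|\hat w(\sigma,\xi)|\le|\widehat{\Omega^\tau h}(\sigma+\xi)|
+|t|\int_0^\xi|\widehat{q_\tau w}(\sigma+\nu,\xi-\nu)|\,d\nu .
$$
For $0<\xi\le1$, Lemma \ref{smooth} therefore yields
$\|\hat w(\cdot,\xi)\|_{L^2_\sigma}\lesssim1+|t|\|q_\tau w\|_{L^2_{\sigma,x}}
\lesssim N^{1/2}$. Only these frequencies of $w$ contribute to
$\Pi_-(\Gamma w)$, so for $\nu>0$
$$
\|\widehat{\Gamma w}(\cdot,-\nu)\|_{L^2_\sigma}
\lesssim N^{1/2}\int_\nu^\infty|\hat g_1(\eta)|\frac{d\eta}\eta .
$$
By Hardy's inequality, $\beta_\tau\lesssim N^{1/2}\delta$. The right side of
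\eqref{deriv} is thus $O(N\delta)$.

Next we compare $\Gamma^\tau$ with $\Gamma$. With $u(t')=S_{t'}q_\tau$ we have
$$
\Omega^\tau\Gamma_+-\Gamma_+
=\int_0^t\Omega_t(q_\tau)\Omega_{t'}(q_\tau)^*B_{u(t')}\Gamma_+\,dt',
$$
where $B_u\Gamma_+=i\Gamma_+''-u_+\Gamma_+'-\partial_x\Pi(u_-\Gamma_+)$. By
\eqref{Nb} the first two terms are $O(N\delta)$ in $H^{s_0+1}$. So is the third:
its Fourier transform is supported in $[0,1]$ and is bounded by
$$
\int_\xi^1\xi\,|\hat u(\xi-\eta)||\hat\Gamma(\eta)|\,d\eta
\lesssim\|u\|_2\|\Gamma'\|_2 .
$$
Lemma \ref{sob} now gives $\|\Gamma^\tau-\Gamma\|_\infty\lesssim N\delta$. By
\eqref{deriv}, the derivative of
$e^{i\tau T_\Gamma}\Omega^\tau e^{-i\tau T_\Gamma}$ is $O(N\delta)$, and hence
\begin{equation}\label{s2}
\|\Omega^1-e^{-iT_\Gamma}\Omega^0e^{iT_\Gamma}\|\lesssim N\delta .
\end{equation}

\emph{Step 3: comparison with the linear flow.}
We have $V=\Omega(0)$ on $L^2_+$, and $\re\la-i(X+2tD)k,k\ra\le0$ for $k\in\D$
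by \eqref{X}. The energy estimate for the difference of the solutions of
\eqref{w} with potentials $f_N$ and $0$ gives
$\|(\Omega^0)^*Z_\sigma\Omega^0-V^*Z_\sigma V\|\le|t|\sigma\|f_N\|_\infty$. Since
$$
T_\Gamma=\frac1{2\pi}\int_0^\infty
\big(\hat\Gamma(-\sigma)Z_\sigma+\hat\Gamma(\sigma)Z_\sigma^*\big)\,d\sigma,
$$
we obtain $\|(\Omega^0)^*T_\Gamma\Omega^0-V^*T_\Gamma V\|\lesssim N\delta$. The
same argument applies to $(\Omega^0)^*=\Omega_{-t}(S_tf_N)$, by \eqref{Nb}, and
gives $\|\Omega^0T_\Gamma(\Omega^0)^*-VT_\Gamma V^*\|\lesssim N\delta$. Recall
that $\|e^{iA}-e^{iA'}\|\le\|A-A'\|$ for bounded self-adjoint $A$, $A'$. With
$Y_+=e^{-iT_\Gamma}Ve^{iT_\Gamma}$, we deduce from \eqref{s2} that
\begin{equation}\label{s3}
\|\Omega^1-Y_+V^*\Omega^0\|+\|(\Omega^0)^*\Omega^1-V^*Y_+\|\lesssim N\delta .
\end{equation}

\emph{Step 4: removal of the projections.}
We claim that $Y_+=Y+O(\delta)$ on $L^2_+$. For a bounded Lipschitz symbol $a$,
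Young's inequality gives
$$
\|[\Gamma,a(D)]\|\le\|a'\|_\infty\|\widehat{\Gamma'}\|_{L^1}
\lesssim\delta\|a'\|_\infty .
$$
The same bound follows for the commutators of $a(D)$ with $T_\Gamma$,
$e^{\pm i\Gamma}$ and $e^{\pm iT_\Gamma}$. Taking $a=\chi$ and then
$a=e^{-it\xi^2}\chi$, we see that $Y\chi(D)$ and $Y_+\chi(D)$ both equal
$V\chi(D)+O(\delta)$. The operator $P=\Pi(1-\chi(D))$ also has a Lipschitz
symbol, so $T_\Gamma P-P\Gamma=\Pi[\Gamma,P]=O(\delta)$. By Duhamel's formula,
$e^{\pm iT_\Gamma}P=Pe^{\pm i\Gamma}+O(\delta)$. Hence
$Y_+P=PY+O(\delta)=YP+O(\delta)$, which proves the claim.

The lemma follows from \eqref{s1}, \eqref{s3} and the claim on choosing
$N\sim\delta^{-1/2}$. \qed

\section{The interaction formula}
{\bf Proof of Theorem \ref{th2}.}
Let $\delta=\|g\|_{H^s}$. We may assume that $t\neq0$ and $\delta>0$. Write
$G=\Gamma+G^\sharp$, where $2\Gamma'=\chi(D)g$ and
$\|G^\sharp\|_{H^{s+1}}\lesssim\delta$. Multiplication by $e^{\pm i\Gamma}$ is
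uniformly bounded on each $H^\rho$, and by the product law
$e^{\pm iG^\sharp}=1+O(\delta)$ as operators on $H^s$. Also
$\|G^\sharp\|_\infty\lesssim\delta$, and so
\begin{equation}\label{osc}
|G(x)-G(y)|\lesssim\delta\la x-y\ra^{1/2}.
\end{equation}
The additive constant in $\Gamma$ plays no role. If we normalize $\Gamma(0)=0$,
then $e^{\pm i\Gamma}$ depends continuously on $g\in H^s$ in the strong operator
topology of $H^s$. By Lemma \ref{wp} and dominated convergence, the left sides of
\eqref{main1} and \eqref{main2} are continuous in $(f,g)$. We may therefore
assume that $f$ and $g$ are as in Lemma \ref{key}. Below, $\theta>0$ depends only
on $s$ and may decrease from line to line.

By Lemma \ref{sob}, the operator $\Omega(f+g)-YV^*\Omega(f)$ is $O(1)$ from
$H^\rho_+$ to $H^\rho$ for $\rho=-1/2$ and $\rho=s+1$. By Lemma \ref{key} it is
$O(\delta^{\eps/4})$ for $\rho=0$. By interpolation it is $O(\delta^\theta)$ for
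$\rho=s$. Since
\begin{equation}\label{dropg}
\Pi S_t(f+g)=\Omega(f+g)f_++O(\delta)\quad\text{in }H^s,
\end{equation}
this proves \eqref{main1}.

To prove \eqref{main2}, put
$$
K=\Omega(f)^*\Omega(f+g),\qquad v=(K-1)f_+,\qquad
\Phi(x,\xi)=G(x+2t\xi)-G(x).
$$
Then $\|v\|_{H^s}\lesssim1$, and by \eqref{dropg}
\begin{equation}\label{a1}
\|S_t(f+g)-S_tf\|_{H^s}^2=2\|\Omega(f)v\|_{H^s}^2+O(\delta).
\end{equation}
By Lemmas \ref{key} and \ref{egorov}, $WK-e^{-i\Phi}W$ is $O(\delta^{\eps/4})$
from $L^2_+$ to $L^2(\R^2)$. It is $O(1)$ from $H^\rho_+$ to
$L^2(\la\xi\ra^{2\rho}dx\,d\xi)$ for $\rho=-1/2$ and $\rho=s+1$. Interpolating
again, we get
\begin{equation}\label{a2}
\big\|\la\xi\ra^s\big(Wv-(e^{-i\Phi}-1)Wf_+\big)\big\|_2\lesssim\delta^\theta .
\end{equation}
By \eqref{osc},
$|e^{-i\Phi}-1|\lesssim\min(1,\delta\la\xi\ra^{1/2})
\le\delta^{2\eps}\la\xi\ra^\eps$. Since $s-\eps\ge-1/2$, \eqref{a2} and Lemma
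\ref{sob} give
\begin{equation}\label{a3}
\|v\|_{H^{s-\eps}}+\|\Omega(f)v\|_{H^{s-\eps}}\lesssim\delta^\theta .
\end{equation}
We have
$|(|\xi|+\kappa)^{2s}-\la\xi\ra^{2s}|\lesssim\kappa^{4|s|+1}\la\xi\ra^{2s-1}$.
Hence, by \eqref{iso} and \eqref{a3},
$$
\big|\|\Omega(f)v\|_{H^s}^2-\|v\|_{H^s}^2\big|
\lesssim\kappa^{-\eps}+\kappa^{4|s|+1}\delta^{2\theta},\qquad\kappa\ge\kappa_0 .
$$
We take $\kappa=\kappa_0\delta^{-\theta/(4|s|+1)}$. Then \eqref{mass} and
\eqref{a1}--\eqref{a3} yield
$$
\|S_t(f+g)-S_tf\|_{H^s}^2
=8\iint\sin^2(\Phi/2)\,\la\xi\ra^{2s}|Wf_+|^2\,dx\,d\xi+O(\delta^\theta).
$$
By \eqref{marg}, the function
$Wf_+-{\bf 1}_{\xi>0}Wf={\bf 1}_{\xi<0}Wf_+-{\bf 1}_{\xi>0}Wf_-$ is $O(1)$ in
$L^2(\la\xi\ra^{2s+1}dx\,d\xi)$. As $|\Phi|\lesssim\delta\la\xi\ra^{1/2}$, we can
replace $Wf_+$ by ${\bf 1}_{\xi>0}Wf$ at the cost of $O(\delta)$. Since $f$ is
real, $\mu_f$ is even in $\xi$, and \eqref{main2} follows. \qed

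\section{The defect of uniform continuity}
We denote by $\N_g(f)^2$ the expression $4\iint\sin^2(\cdots)\,d\mu_f$ in
\eqref{main2}. For fixed $t$ and $g$, $\N_g$ is a seminorm, and
$\N_g(f)\lesssim\|f\|_{H^s}$. By \eqref{osc} and dominated convergence,
\begin{equation}\label{fixed}
\N_g(f)\to0\quad\text{as }\|g\|_{H^s}\to0,\text{ for each fixed }f\in H^s .
\end{equation}

{\bf Proof of Theorem \ref{th1}.}
Let $u_0$ be the center of $\mathcal B$. In the spirit of \cite{KT}, we take
$$
\psi_n(x)=c_n\gamma(x)\cos nx,\qquad g_n(x)=2\omega n^{-1}\chi(n^{-3/2}x),
$$
with $c_n$ such that $\|\psi_n\|_{H^s}=1$. Then $\|g_n\|_{H^k}=O(n^{-1/4})$ for
every $k$. Choose Schwartz functions $a_n\to u_0$ in $H^s$, and put
$$
f_n=a_n+r_n\psi_n,\qquad r_n=r-\|a_n-u_0\|_{H^s}-2\|g_n\|_{H^s}.
$$
For large $n$, both $f_n$ and $f_n+g_n$ lie in $\mathcal B$. Let $u_n$ and
$\widetilde u_n$ be the corresponding solutions. They are bounded in
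$L^\infty(\R;H^s)$ by Lemma \ref{sob}. Since
$|W(\gamma e^{\pm inx})|^2=\frac1{2\pi}e^{-(x^2+(\xi\mp n)^2)/2}$, the measure
$\mu_{\psi_n}$ has mass $1+o(1)$ in the region $|x|+||\xi|-n|\le\sqrt n$, and
mass $o(1)$ outside. In this region, for fixed $t$ and large $n$,
$$
\frac14\int_x^{x+2t|\xi|}g_n=\frac{\omega t|\xi|}n=\omega t+o(1).
$$
Thus $\N_{g_n}(\psi_n)\to2|\sin\omega t|$, while $\N_{g_n}(a_n)\to0$ by
\eqref{fixed}. The first assertion now follows from \eqref{main2}. The choice
$\omega=\pi/(2t)$ gives the lower bound in \eqref{diam}.

Conversely, let $f\in\mathcal B$ and $\|g\|_{H^s}\le\delta$. We split the
integral at $|\xi|=\Lambda\geq1$ and use \eqref{osc} and \eqref{mass} to obtain
$$
\N_g(f)\le\N_g(u_0)+\N_g(f-u_0)
\le\N_g(u_0)+r\,(C\delta^2\Lambda+4+C/\Lambda)^{1/2}.
$$
With $\Lambda=1/\delta$, the right side tends to $2r$ as $\delta\to0$, uniformly
in $f$ and $g$. \qed

\medskip

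{\bf Proof of Theorem \ref{th3}.}
By \eqref{main2}, we may replace $\|S_t(f+g)-S_tf\|_{H^s}$ by $\N_g(f)$ in the
definition of $d_t(\K)$. Put $c=1+4|t|$.

For the upper bound we adapt the maximal function argument of Nguyen \cite{Ng}.
Let $\|g\|_{H^s}\le\delta$. Replacing $g$ by $\chi(D)g$ changes $\N_g(f)$ by
$O(\delta)$, so we assume that $\|g\|_2\lesssim\delta$. Given $\alpha>0$, let
$\E$ be the set of tiles containing a point where
$|\int_x^{x+2t|\xi|}g|>\alpha$. For $Q\in\E$, the Hardy-Littlewood maximal
function satisfies $\mathcal Mg>\alpha/(2cN_Q)$ on $J_Q$. The intervals $J_Q$ of
a given size are disjoint, and so
$$
\sum_{Q\in\E}\frac1{N_Q}
\le\sum_N\frac1{N^2}\Big|\Big\{\mathcal Mg>\frac\alpha{2cN}\Big\}\Big|
\lesssim\alpha^{-2}\|\mathcal Mg\|_2^2\lesssim\alpha^{-2}\delta^2 .
$$
Outside these tiles, including the strip $|\xi|<1$, the integral of $g$ is
$O(\alpha+\delta)$. Hence
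$\N_g(f)^2\le4\sum_{Q\in\E}\mu_f(Q)+C(\alpha+\delta)^2$. Letting $\delta\to0$ and
then $\alpha\to0$, we get $d_t(\K)\le2m(\K)$.

For the lower bound, let $f\in\K$ and let $\E$ be a finite set of tiles with
$\sum_\E N_Q^{-1}\le\eta$. Set
$$
b=\max_{Q\in\E}\ N_Q^{-1}\,{\bf 1}_{\{{\rm dist}(\cdot,J_Q)\le cN_Q\}},\qquad
g=\|\chi\|_{L^1}^{-1}\,\chi*b .
$$
Then $\|g\|_{H^k}\lesssim_k\|b\|_2\lesssim\eta^{1/2}$ for every $k$. For
$(x,\xi)\in Q\in\E$ we have $g\ge1/N_Q$ between $x$ and $x+2t|\xi|$, so
$|\int_x^{x+2t|\xi|}g|\ge2|t|$. We average over the amplitude of the
perturbation. Since $A^{-1}\int_0^A4\sin^2(ay/4)\,da\ge2-4/(A|y|)$,
$$
\frac1A\int_0^A\N_{ag}(f)^2\,da\ge\Big(2-\frac2{A|t|}\Big)\sum_{Q\in\E}\mu_f(Q).
$$
We take $A=\eta^{-1/4}$, so that $\|ag\|_{H^s}\lesssim\eta^{1/4}$ for
$0\le a\le A$. Letting $\eta\to0$ gives $d_t(\K)\ge\sqrt2\,m(\K)$.

It remains to see that the constants are optimal. For $\K=\{\psi_n\}$ we have
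$m(\K)\le1$ by \eqref{mass}, and $d_t(\K)\ge2$ by the previous proof. For the
other constant, fix an integer $J\ge2$ and let $\K=\{f_n\}$, where
$$
f_n(x)=\sum_{1\le j<k\le J}\psi_{n(k-j)}(x-x_j),\qquad x_j=2tnj .
$$
As $n\to\infty$ these Gaussian packets separate in phase space. Up to $o(1)$ in
total variation, $\mu_{f_n}$ is a sum of probability measures, uniformly tight
around the points $(x,|\xi|)=(x_j,n(k-j))$. Up to mass $o(1)$ it is carried by a
bounded number of tiles of size $\gtrsim n$, so $m(\K)^2\ge J(J-1)/2$. Since
$x_j+2tn(k-j)=x_k$, we get from \eqref{osc}, as $n\to\infty$ and
$\|g\|_{H^s}\to0$,
$$
\N_g(f_n)^2=\sum_{j<k}|e^{iG(x_j)}-e^{iG(x_k)}|^2+o(1)
=J^2-\Big|\sum_je^{iG(x_j)}\Big|^2+o(1).
$$
By \eqref{fixed}, finitely many $f_n$ do not affect $d_t(\K)$. Hence
$d_t(\K)^2\le J^2\le\frac{2J}{J-1}\,m(\K)^2$, and $J$ is arbitrary. \qed

\begin{remark}\label{r1}
Let $\K$ consist of the wave trains
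$f_n=\lambda_n^{-s}\ell_n^{-1/2}\phi(x/\ell_n)\cos\lambda_nx$, where
$0\ne\phi\in C_0^\infty$, $\lambda_n\to\infty$ and $\ell_n\ge1$. Up to $o(1)$,
the measure $\mu_{f_n}$ is carried by $|\xi|\sim\lambda_n$,
$|x|\lesssim\ell_n+\lambda_n$. There it has mass comparable to one, and its
marginal in $x$ has density $O(1/\ell_n)$. Tiles of size $\sim\lambda_n$ which
cover a length $\ell\geq\lambda_n$ have $\sum N_Q^{-1}\sim\ell/\lambda_n^2$. By
Theorem \ref{th3}, $d_t(\K)>0$ if and only if $\liminf\ell_n/\lambda_n^2=0$.
\end{remark}

\begin{remark}
Let $t\ne0$ and let $\varpi$ be any modulus of continuity. The set of $f$ such
that $\|S_t(f+g)-S_tf\|_{H^s}\le n\varpi(\|g\|_{H^s})$ whenever
$\|g\|_{H^s}\le1/n$ is closed, and by Theorem \ref{th1} its interior is empty.
By Baire's theorem, $S_t$ fails to obey a multiple of the modulus $\varpi$ at a
generic point of $H^s$.
\end{remark}

\section{The range $s\le-1/2$}
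For completeness, we show that at and below the critical exponent the flow is
not even continuous. The use of small data with a very negative Lax eigenvalue
is taken from the periodic counterexample of \cite{GKT1}. As in \cite{GGM}, we
detect the resulting soliton by evaluating the explicit formula in its frame.

\begin{theoreme}\label{th4}
Let $s\le-1/2$, $t\ne0$ and $u_0\in H^\infty(\R)$. There are Schwartz functions
$g$, arbitrarily small in $H^{-1/2}$, such that
$\|S_t(u_0+g)-S_tu_0\|_{H^s}\ge c_s>0$.
\end{theoreme}
{\bf Proof of Theorem \ref{th4}.}
Let $\Lambda$ be large. Take an even smooth function $0\le a\le1$, supported in
$1\le|\xi|\le\Lambda$ and equal to one on $2\le|\xi|\le\Lambda/2$, and put
$\hat b=-(\log\Lambda)^{-3/4}a$. Then
$\|b\|_{\dot H^{-1/2}}\lesssim(\log\Lambda)^{-1/4}$. Let
$\hat v=(1+\xi)^{-1}{\bf 1}_{(0,\Lambda)}$. The Fourier transform of $|v|^2$ is
nonnegative, and is $\gtrsim\xi^{-1}\log\xi$ on $[2,\Lambda/2]$. Thus
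$$
\la L_bv,v\ra\le C\log\Lambda-c(\log\Lambda)^{5/4}<0 .
$$
As $T_b$ is compact relative to $D$, $L_b$ has an isolated eigenvalue
$\lambda<0$. Any eigenfunction $\varphi$ lies in $\D$, since
$(\xi-\lambda)\hat\varphi=-\frac12\widehat{b\varphi}$. From
$\la[X,L_b]\varphi,\varphi\ra=0$ and \eqref{XL} we get Wu's identity \cite{Wu},
$$
I_+\varphi\,\la b_+,\varphi\ra=-4\pi\|\varphi\|_2^2 .
$$
In particular $\lambda$ is simple. With $\|\varphi\|_2=1$, we can write
$b_+=\la b_+,\varphi\ra\varphi+(L_b-\lambda)h$, and $h\in\D$ for the same reason
as $\varphi$.

We now fix $b$ and set $b_n(x)=nb(nx)$, so that
$\|b_n\|_{H^{-1/2}}\le\|b\|_{\dot H^{-1/2}}$. Let $\tau=n^2t$,
$p=2\tau\lambda-in$ and $\psi=\Omega_\tau(b)^*e_p$. By scaling,
$$
(\Pi S_tb_n)(2nt\lambda+i)=n(\Pi S_\tau b)(\bar p)=n\la b_+,\psi\ra .
$$
By \eqref{inter}, $(X+2\tau(L_b-\lambda)+in)\psi=0$ and $I_+\psi=1$. Also
$\|\psi\|_2=(4\pi n)^{-1/2}$. For $k\in\D$, \eqref{X} gives
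$$
\la\psi,Xk\ra+\frac{\overline{I_+k}}{2\pi i}
+2\tau\la\psi,(L_b-\lambda)k\ra+in\la\psi,k\ra=0 .
$$
Taking $k=\varphi$ we find $n\la\varphi,\psi\ra\to I_+\varphi/(2\pi)$. Taking
$k=h$ we find $\la\psi,(L_b-\lambda)h\ra=O(n^{-3/2})$. By Wu's identity,
$n\la b_+,\psi\ra\to-2$. Evaluation at points of imaginary part one is uniformly
bounded on $H^s_+$, so $\|S_tb_n\|_{H^s}\ge2c_s$ for large $n$, with $c_s>0$
depending only on $s$.

Fix such an $n$ and let $g=b_n(\cdot-y)$. The function $S_{t'}u_0+S_{t'}g$ has
Sobolev norms bounded independently of $y$. It solves \eqref{BO} up to the error
$\partial_x(S_{t'}u_0\cdot S_{t'}g)$, which tends to zero in $L^2$ as
$y\to\infty$, uniformly for $|t'|\le|t|$. The $L^2$ energy estimate for the
difference gives $\|S_t(u_0+g)-S_tu_0-S_tg\|_2\to0$, and it suffices to take $y$
large. \qed

\end{document}
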